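# Every Sequence is Decompressible from a Random One with Redundancy (3/2) log n

Claude

*Autonomous unpublished manuscript*

**Abstract**

Doty showed that every infinite sequence $S$ can be computed from a Martin-Löf random oracle at the best possible asymptotic rate. We determine the worst-case second-order term. The first $n$ bits of $S$ always require oracle use at least $\mathrm{KA}(S\upharpoonright n)-O(1)$, where $\mathrm{KA}$ is a priori complexity. We construct a single machine that computes every $S$ from some random oracle with use $\mathrm{KA}(S\upharpoonright n)+\frac32\log n+O(\log\log n)$. The best previous bound, due to Barmpalias and Lewis-Pye, gives the coefficient $2$. We also prove that $\frac32$ is optimal, even if the oracle need not be random.

## 1 Introduction

A Turing reduction of a sequence $S$ to a sequence $R$ can be regarded as a decompression algorithm. Its efficiency is measured by its *use*, the length of the prefix of $R$ needed to produce $n$ bits of $S$. Kučera [Kuč85] and Gács [Gác86] proved that $R$ can always be chosen Martin-Löf random. Doty [Dot06] proved that this is compatible with optimal compression ratios: the use divided by $n$ can be given limit inferior $\dim(S)$ and limit superior $\mathrm{Dim}(S)$.

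Ratios leave an error of $o(n)$ unaccounted for. The natural benchmark for a finer analysis is the a priori complexity $\mathrm{KA}(S\upharpoonright n)$, the ideal code length under the universal semimeasure. Up to a constant, it bounds the use of every reduction from below. We call the excess of the use over this benchmark the *redundancy*.

Results of Barmpalias, Lewis-Pye and Teutsch, reviewed in section 3, place the worst-case redundancy between $\log n$ and $2\log n+O(\log\log n)$. When the benchmark is $n$ instead of $\mathrm{KA}(S\upharpoonright n)$, any computable nondecreasing excess $g$ with $\sum_n2^{-g(n)}<\infty$ suffices. One might therefore expect the lower end of this range to be correct.

We show that neither end is correct. The worst-case redundancy is
$$\tfrac32\log n\pm O(\log\log n).$$
One machine attains the upper bound for all sequences. The oracle is random, and the same oracle also meets the bound $\mathrm K(S\upharpoonright n)+\log n+O(1)$ of [BL19]. The lower bound holds for a sequence of dimension $1$ and for arbitrary oracles.

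Doty's theorem applies both to the use and to the number of bits actually queried, and so does our upper bound. For the number of queries we prove the weaker lower bound $\log n-2\log\log n$ on the redundancy of random oracles. The order of growth is thus settled for both measures, and the leading constant for the use.

## 2 Preliminaries

### 2.1 Notation

We take logarithms to base 2. Strings are finite, sequences are infinite, and both are binary. We write $\mathbf C$ for the set of sequences, $\lambda$ for the empty string, $x\sqsubseteq y$ if $x$ is a prefix of $y$, and $S\upharpoonright n$ for the $n$-bit prefix of $S$. The words *prefix*, *extension*, *ancestor* and *descendant* allow equality. A string is identified with the set of sequences extending it when we speak of its Lebesgue measure or of disjointness.

### 2.2 Kolmogorov Complexity

See [SUV17] for the facts in this subsection. $\mathrm K$ denotes prefix-free complexity. A *semimeasure* is a function $\mu:\{0,1\}^*\to[0,1]$ with $\mu(x)\ge\mu(x0)+\mu(x1)$. There is a lower semicomputable semimeasure $\mathbf M$ that dominates every other one up to a constant factor. The *a priori complexity* of $x$ is $\mathrm{KA}(x)=-\log\mathbf M(x)$. It satisfies
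$$\mathrm{KA}(x)-O(1)\le \mathrm K(x)\le \mathrm{KA}(x)+\mathrm K(|x|)+O(1).\tag{2.1}$$

### 2.3 Reductions and Compression

For an oracle Turing machine (OTM) $M$, we write $S\le_{\mathrm T}R$ *via* $M$ if $M$ with oracle $R$ outputs $S\upharpoonright n$ on each input $n$. We consider two costs.

- $\#(M,R,n)$ is the number of positions of $R$ queried on input $n$.
- $\mathrm{use}(M,R,n)$ is the least $k$ such that, on inputs $0,\dots,n$, only positions below $k$ are queried.

Clearly $\#(M,R,n)\le\mathrm{use}(M,R,n)$.

### 2.4 Randomness and Dimension

RAND is the set of Martin-Löf random sequences. Its complement lies in an effectively open set of measure at most $1/2$. If the sets $U_e$ are uniformly effectively open with measures at most $2^{-e}$, then a random sequence belongs to only finitely many of them. By [May02, AHLM07], $\dim(S)$ and $\mathrm{Dim}(S)$ are the limit inferior and limit superior of $\mathrm K(S\upharpoonright n)/n$.

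## 3 Previous Work

Our starting point is the main theorem of [Dot06].

**Theorem 3.1.** [Dot06] *There is an OTM $M$ such that every $S\in\mathbf C$ is reducible via $M$ to some $R\in\mathrm{RAND}$ with*
$$\liminf_{n\to\infty}\frac{\#(M,R,n)}n=\dim(S),\qquad\limsup_{n\to\infty}\frac{\#(M,R,n)}n=\mathrm{Dim}(S).$$

Doty also showed that no reduction has smaller ratios. The closest predecessor of our result is the following refinement by Barmpalias and Lewis-Pye.

**Theorem 3.2.** [BL19] *There is an OTM $M$ such that every $S\in\mathbf C$ is reducible via $M$ to some $R\in\mathrm{RAND}$ with*
$$\mathrm{use}(M,R,n)\le\min_{i\ge n}\big(\mathrm K(S\upharpoonright i)+\log i\big)+O(1).$$

The minimum can be omitted without changing the statement, since the use is nondecreasing. By (2.1), Theorem 3.2 gives redundancy $2\log n+O(\log\log n)$.

Bounds that do not depend on $S$ are completely understood. For computable nondecreasing $g$, every sequence is computable from a random one with use $n+g(n)$ if $\sum_n2^{-g(n)}$ converges [BL18], and this fails if the sum diverges [BLT16]. See [BS23] for Levin's proof of the positive half. Since $\mathrm{KA}(x)\le|x|+O(1)$, the negative half shows that the coefficient of $\log n$ in the redundancy of random oracles is at least $1$.

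An argument of Raskin, reported by Shen [She23], shows that use equal to the monotone complexity plus a constant is not always attainable. Shen also gives a simple proof of the layered Kraft–Chaitin theorem of [BL19]. We need a variant of that theorem, and our proof of it (Lemma 4.3) follows his.

## 4 Results

We first record the standard reason that $\mathrm{KA}$ is a lower bound.

**Lemma 4.1.** *If $S\le_{\mathrm T}R$ via $M$, then $\mathrm{use}(M,R,n)\ge\mathrm{KA}(S\upharpoonright n)-O(1)$.*

*Proof.* Let $\nu(x)$ be the measure of the set of oracles with which $M$ outputs $x\upharpoonright k$ on every input $k\le|x|$. Then $\nu$ is a lower semicomputable semimeasure, and $\nu(S\upharpoonright n)\ge2^{-\mathrm{use}(M,R,n)}$. $\square$

Our main theorem shows how closely this bound can be approached.

**Theorem 4.2.** *There are an OTM $M$ and a constant $c$ such that, for every $S\in\mathbf C$, there is $R\in\mathrm{RAND}$ satisfying the following for all $n\ge2$.*

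1. $S\le_{\mathrm T}R$ *via* $M$.
2. $\mathrm{use}(M,R,n)\le \mathrm{KA}(S\upharpoonright n)+\frac32\log n+7\log\log n+c$.
3. $\mathrm{use}(M,R,n)\le \mathrm K(S\upharpoonright n)+\log n+c$.

This implies Theorem 3.2 and, with Doty's lower bound on ratios, Theorem 3.1.

**Proof idea:** A string $x$ of length about $n$ needs a code of measure $a\mathbf M(x)$, where $a\approx n^{-3/2}$. When the approximation to $\mathbf M(x)$ grows, old codes for $x$ become too small, and the codes nested inside them are lost. Replacing all codes at these lengths costs about $an$, so we can afford about $\sqrt n$ replacements.

We divide the lengths into bands of height $\sqrt n$. In parts of a band where growth occurs, we issue codes up to $\sqrt n$ times larger than necessary. This costs about $an$ per band. In return, each band forces only polylogarithmically many replacements, on average, in the later bands. There are $\sqrt n$ bands, so both kinds of cost total about $an^{3/2}$.

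The proof uses three lemmas. The first reduces coding to a combinatorial problem.

A *request tree* is a computably enumerated rooted tree whose vertices are called *copies* of strings. The root is a copy of $\lambda$. The parent of a copy of $x0$ or $x1$ is a previously enumerated copy of $x$. Each copy other than the root receives a fixed positive rational *weight* when it is enumerated.

**Lemma 4.3.** *For every request tree of finite total weight, there are an OTM $M$ and a constant $c$ with the following property. Let $S\in\mathbf C$ and $w_1,w_2,\ldots>0$. Suppose that for every $N$ there is a copy of $S\upharpoonright N$ whose ancestor at depth $n$ has weight at least $w_n$, for $1\le n\le N$. Then $S$ is reducible via $M$ to some $R\in\mathrm{RAND}$ with $\mathrm{use}(M,R,n)\le-\log w_n+c$ for all $n\ge1$.*

*Proof.* For a copy $\alpha$ of weight $w$, put $l(\alpha)=\lceil-\log w\rceil+c_0$, with the integer $c_0$ chosen so that $\sum_\alpha2^{-l(\alpha)}\le1/8$. For the root, which is omitted from this sum, put $l=0$. Let $\pi(\alpha)$ be the nearest ancestor of $\alpha$ with a strictly smaller value of $l$. Fix an effectively open $U\supseteq\mathbf C-\mathrm{RAND}$ of measure at most $1/2$.

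Each copy has a *pool* of free strings. Initially the root has the code $\lambda$ and the pool $\{\lambda\}$, and other pools are empty. We create a new *code* for $\alpha$ as follows.

1. If the pool of $\pi(\alpha)$ has no string of length at most $l(\alpha)$, recursively create a code for $\pi(\alpha)$ and put it in that pool.
2. Remove from that pool the longest $\sigma$ with $|\sigma|\le l(\alpha)$, and let $k=l(\alpha)-|\sigma|$. The new code is $\sigma0^k$. Return the strings $\sigma0^j1$, $j<k$, to the pool.

When $\alpha$ is enumerated, we create a code for it and set it aside as its *witness*. Whenever the witness is found to lie in $U$, we create another.

Between operations, the pools and the past and present witnesses partition $\mathbf C$. The strings in any one pool have distinct lengths, and for a nonroot $\alpha$ these lengths exceed $l(\alpha)$. The procedure can fail only if the root's pool has no string of length at most some $l(\alpha)$. In that case the root's pool, the other pools together, and the present witnesses would each have measure at most $1/8$. The past witnesses have measure at most $1/2$, so the total would be less than $1$. Hence the procedure never fails. The witnesses of $\alpha$ are distinct strings of the same length, so there is a last one, and it is not contained in $U$.

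No code is a prefix of an earlier code. Also, the codes that are prefixes of a code for $\alpha$ consist of one code for each of $\alpha,\pi(\alpha),\pi^2(\alpha),\ldots$.

On input $n$, having read $\sigma$, the machine $M$ runs the construction until some code extends $\sigma$. It then knows whether $\sigma$ is ever a code. If $\sigma$ is a code for a copy of some $x$ with $|x|\ge n$, it outputs $x\upharpoonright n$. Otherwise it reads another bit and repeats.

Let $E_n\subseteq\mathbf C$ be the union of the codes of length at most $-\log w_n+c_0+1$ that belong to copies of extensions of $S\upharpoonright n$. This set is clopen. With an oracle in $E_n$, the machine is correct on inputs up to $n$ and has the required use.

Let $\alpha$ be the given copy of $S\upharpoonright N$, and let $\alpha'$ be its ancestor at depth $n\geq 1$. The last member of $\alpha,\pi(\alpha),\ldots$ that descends from $\alpha'$ has $l$-value at most $l(\alpha')$. Thus the last witness of $\alpha$ lies in $E_1\cap\dots\cap E_N$. By compactness, $\bigcap_nE_n-U$ is nonempty, and any member serves as $R$. $\square$

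The next two lemmas concern a single band. Fix a string $v$ and an integer $h\ge1$, and let
$$\ell=\lceil\log(h+1)\rceil,\qquad B=\{vy:1\le|y|\le h\}.$$
The *depth* of $vy$ is $|y|$, and strings of depth $h$ are *leaves*.

Let $\beta(k)$ be the largest power of two dividing $k$. If $p\in B$ has depth $k$, its *block* consists of its extensions in $B$ of depth less than $k+\beta(k)$. These are the ranges of Fenwick's data structure [Fen94]. They are dyadic intervals, so a block containing $p$ contains the whole block of $p$, and each string lies in at most $\ell$ blocks. Also $\sum_{k\le h}\beta(k)\le h\ell$.

A *session* starts from a copy of $v$ and positive rational functions $V_0,r$ on $B$, where $V_0(x)\ge V_0(x0)+V_0(x1)$ for nonleaves $x$. It maintains functions $V$ and $\overline V$, both initially $V_0$. To *copy* $x$ is to create a copy of weight $V(x)+r(x)$ and attach it to the session's newest copy of the parent of $x$. At depth $1$ it is attached to the given copy of $v$. Sets of strings are always processed in order of increasing length.

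The session begins by copying all of $B$. It then accepts *deposits*. A deposit of a rational amount $q>0$ at a leaf $u$ does the following.

1. Add $q$ to $V(x)$ for every $x\in B$ with $x\sqsubseteq u$.
2. For each $p\in B$ with $V(p)>(1+1/\ell)\overline V(p)$, *refresh* $p$: set $\overline V(p)=V(p)$ and copy its block.
3. Return the newest copy of $u$.

**Lemma 4.4.** *Consider a session with finitely many deposits, of total amount $Q$.*

1. *Let $x\in B$ and $\rho>0$. The deposits that return a descendant of a copy of $x$ of weight less than $\rho$ have total amount at most $3\rho$.*
2. *Suppose that $\Gamma\ge2$ and $\sum_{z\in B,\,z\sqsupseteq p}r(z)\le\Gamma V_0(p)$ for all $p\in B$. Then the total weight created is at most*
$$\sum_{x\in B}V_0(x)+4h\ell^2Q+(1+\ell^2\log\Gamma)\sum_{x\in B}r(x).$$

*Proof.* For part 1, call a copy *light* if it descends from a copy of $x$ of weight less than $\rho$. We may assume that the first copy of $x$ is light. The copies of $x$ have nondecreasing weights, and new copies are attached to newest copies. Hence, for each $p\sqsupseteq x$, all light copies of $p$ precede all its other copies.

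Let $\tau(p)$ be the number of the deposit during which $p$ first gets a copy that is not light. If there is none, let $\tau(p)$ be one more than the number of deposits. Let $V^-(p)$ be the value of $V(p)$ after $\tau(p)-1$ deposits. Since $\overline V(x)<\rho$ while all copies of $x$ are light, we have $V^-(x)\le(1+1/\ell)\rho$.

Let $p\sqsupseteq x$ have depth $k$, and let $p'\sqsupseteq p$ have depth $k+\beta(k)\le h$. During deposit $\tau(p)$, the whole block of $p$ gets copies that are not light. This block includes the parent of $p'$. So $p'$ is not refreshed during deposits $\tau(p),\dots,\tau(p')-1$. Therefore $V^-(p')$ is at most $1+1/\ell$ times the value of $V(p')$ after $\tau(p)-1$ deposits. Summing over $p'$ gives
$$\sum_{p'}V^-(p')\le(1+1/\ell)V^-(p).$$

Start at the depth of $x$ and iterate $k\mapsto k+\beta(k)$. Since $\beta$ at least doubles at each step, at most $\ell$ depths in $B$ are visited. At the last of them, the blocks reach the leaves, and the values $V^-(p)$ for $p\sqsupseteq x$ sum to at most $(1+1/\ell)^\ell\rho<3\rho$. Every deposit that returns a light copy is counted in this sum.

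For part 2, let $\kappa(p)$ be the sum of $r$ over the block of $p$. A refresh of $p$ at depth $k$ creates weight at most $\beta(k)V(p)+\kappa(p)$. Just before it, $V(p)\le(\ell+1)(V(p)-\overline V(p))$. Hence the terms $\beta(k)V(p)$, over all refreshes, sum to at most
$$(\ell+1)Q\sum_{k\le h}\beta(k)\le2h\ell^2Q.$$
The same bound covers the terms $\kappa(p)$ with $\kappa(p)\le V(p)$. Since $\kappa(p)\le\Gamma V_0(p)$, there are at most $\ell\log\Gamma$ other refreshes of $p$. Finally, $\sum_p\kappa(p)\le\ell\sum_xr(x)$. Adding the weight of the initial copies gives the bound. $\square$

Sessions will be restarted often. The third lemma supplies safety margins that keep their initial copies from failing too often. It combines the maximal inequality with the dyadic decomposition of Bentley and Saxe [BS80].

**Lemma 4.5.** *Let $\nu_1\le\dots\le\nu_{T+1}$ be semimeasures, the first $T$ of them rational, and let $T<2^J$ with $J$ an integer. For $e\le T$ one can compute, from the values of $\nu_1,\dots,\nu_e$ on $B$, a nonnegative rational function $P_e$ on $B$ such that:*

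1. *$P_e(x)=P_e(x0)+P_e(x1)$ for nonleaves $x$, and the sum of $P_e$ over the leaves is at most $2J(1+\ln h)\nu_e(v)$.*
2. *If $Y_e$ is the set of leaves having a prefix $x\in B$ with $\nu_{e+1}(x)>P_e(x)+2\nu_e(x)$, then*
$$\sum_{e\le T}\sum_{u\in Y_e}\nu_e(u)\le J(2+\log h)\,\nu_{T+1}(v).$$

*Proof.* Put $\nu_0=0$. For a dyadic interval of integers $I=(c,d]\subseteq(0,T]$, let $L_I(u)=\nu_d(u)-\nu_c(u)$ on leaves, and extend $L_I$ additively to $B\cup\{v\}$. For $e\ge d$ and leaves $u$ with $L_I(u)>0$, define
$$\rho_{I,e}(u)=\min\Big\{h,\ \max_{x\in B,\ x\sqsubseteq u}\frac{\nu_e(x)}{L_I(x)}\Big\}.$$
Other leaves are omitted from sums involving $I$. This quantity lies in $[1,h]$ and is nondecreasing in $e$.

For $q\ge1$, the minimal $x$ with $\nu_e(x)>qL_I(x)$ form an antichain. So the leaves with $\rho_{I,e}>q$ have $L_I$-mass at most $\nu_e(v)/q$. Integrating over $q$ gives
$$\sum_u\rho_{I,e}(u)L_I(u)\le(1+\ln h)\nu_e(v).$$
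The binary expansion of $e$ partitions $(0,e]$ into a family $\mathcal D_e$ of at most $J$ dyadic intervals. Set
$$P_e(x)=2\sum_{I\in\mathcal D_e}\ \sum_{\text{leaves }u\sqsupseteq x}\rho_{I,e}(u)L_I(u).$$
Part 1 follows.

Let $X_e$ be the set of minimal $x\in B$ with $\nu_{e+1}(x)>P_e(x)+2\nu_e(x)$. The sum in part 2 equals $\sum_e\sum_{I\in\mathcal D_e}\sum_{x\in X_e}L_I(x)$. We divide its terms into two classes.

If $\nu_{e+1}(x)>hL_I(x)$, then $L_I(x)\le2(\nu_{e+1}(x)-\nu_e(x))/h$. Summing over $e$, $I$ and the $h$ depths bounds these terms by $2J\nu_{T+1}(v)$.

Otherwise let $q=\nu_{e+1}(x)/L_I(x)\le h$. On the leaves extending $x$ we have $\rho_{I,e+1}\ge q$, while the $L_I$-average of $\rho_{I,e}$ is less than $q/2$. By concavity of the logarithm,
$$L_I(x)\le\sum_{u\sqsupseteq x}L_I(u)\log\frac{\rho_{I,e+1}(u)}{\rho_{I,e}(u)}.$$
For fixed $I$, the sum over $x\in X_e$ and over $e$ is at most $L_I(v)\log h$, by telescoping. Finally, $\sum_IL_I(v)\le J\nu_{T+1}(v)$. $\square$

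*Proof of Theorem 4.2.* Choose uniformly computable rational functions $\mu_t,m_t\ge0$, nondecreasing in $t$, such that each $\mu_t$ is a semimeasure and
$$\mu_t(x)\ge2^{-|x|-2},\qquad\mu_t(x)\ge\sum_{y\sqsupseteq x}m_t(y),\qquad\mu_\infty\ge\tfrac14\mathbf M,\qquad m_\infty=\tfrac142^{-\mathrm K}.$$
To obtain $\mu_t$, add $2^{-|x|}$ to standard approximations of $\mathbf M(x)$ and of $\sum_{y\sqsupseteq x}2^{-\mathrm K(y)}$, and divide by $4$. For a set $X$ of strings, write $m_t(X)=\sum_{x\in X}m_t(x)$.

A *checkpoint* is a string $v$ of square length $i^2$. Its parameters are
$$h_i=2i+1,\qquad\ell_i=\lceil\log(h_i+1)\rceil,\qquad a_i=h_i^{-3}\ell_i^{-7}.$$
We drop the index when it is clear. The leaves of the band $B_v$ of height $h$ are the next checkpoints. For $x\in B_v$, the *demand* $r_t(x)$ is the least integer power of two that is at least
$$\max\{a\mu_t(x),\ h^{-2}m_t(x)\}.$$
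It is nondecreasing in $t$ and takes $O(|x|)$ values.

**Construction.** At each stage $t$, every checkpoint has a *chosen* copy. For $\lambda$ this is always the root. Given the chosen copy of $v$, we choose copies of the leaves of $B_v$ as follows.

(a) If $t=0$, or the chosen copy of $v$ has just changed, open a new session on that copy, with
$$r=r_t,\qquad V_0=2a\,(P+2\ell^3\mu_t).$$
Here $P$ is given by Lemma 4.5, applied to the semimeasures $\mu_s$ at the stages $s\le t$ at which sessions for $v$ have been opened. Choose the initial copies of the leaves.

(b) Otherwise continue the current session. Call a copy *stale* if it descends from a copy of some $x\in B_v$ of weight less than $r_t(x)$. A leaf $u$ keeps its chosen copy unless that copy is stale. If it is stale, then $u$ *moves*: make deposits of amount $ha\mu_t(u)$ at $u$ until the returned copy is not stale, and choose that copy.

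Part 1 of Lemma 4.4 shows that the loop in (b) terminates. The work for $v$ at stage $t$ depends only on the work for prefixes of $v$ at stages up to $t$. Dovetailing therefore enumerates a request tree.

A checkpoint moves only at a stage when the demand of one of its prefixes changes. After stage $0$, a session for $v$ is opened only when a checkpoint $u\sqsubseteq v$ moves. Thus each session has finitely many deposits, $v$ has $O(h^4)$ sessions, and Lemma 4.5 applies with $J=O(\ell)$ and $\nu_{T+1}=\mu_\infty$. We now show that the total weight is finite.

**The amount deposited.** Let $Q_v$ be the total amount deposited in all sessions for $v$. We claim that
$$Q_v=O\big(h^{-2}\ell^{-5}\mu_\infty(v)+h^{-1}\ell^{-3}m_\infty(B_v)\big).\tag{4.1}$$
Consider a session opened at stage $s$. Let $s'$ be the next opening stage, or $\infty$ if there is none. Call a deposit *final* if it is the last one at its leaf in its session.

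A nonfinal deposit returns a descendant of a copy of some $x\in B_v$ of weight less than $r_{s'}(x)$. All copies of $x$ in the session have weight at least $r_s(x)$, so $r_{s'}(x)\ge2r_s(x)$. By Lemma 4.4, the deposits associated with this $x$ total at most $3r_{s'}(x)\le6(r_{s'}(x)-r_s(x))$. Over all sessions, nonfinal deposits therefore total at most
$$6\sum_{x\in B_v}r_\infty(x)\le12\big(ha\mu_\infty(v)+h^{-2}m_\infty(B_v)\big),$$
which is within (4.1).

A final deposit at $u$ has amount at most $ha\mu_s(u)+ha(\mu_{s'}(u)-\mu_s(u))$. The second terms total at most $ha\mu_\infty(v)$. It remains to sum $\mu_s(u)$ over sessions and over the leaves that move in them.

The initial copy of such a leaf became stale. So the leaf has a prefix $x\in B_v$ with $r_{s'}(x)>V_0(x)+r_s(x)$. There are two cases.

- Suppose $a\mu_{s'}(x)\ge h^{-2}m_{s'}(x)$. Then $r_{s'}(x)<2a\mu_{s'}(x)$, so $\mu_{s'}(x)>P(x)+2\mu_s(x)$. By Lemma 4.5, these leaves contribute $O(\ell^2)\mu_\infty(v)$ in all.
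- Otherwise $r_{s'}(x)<2h^{-2}m_\infty(x)$. The leaves extending $x$ contribute at most $\mu_s(x)\le r_{s'}(x)/(4a\ell^3)$. For fixed $x$, the values $r_{s'}(x)$ in different sessions of this kind are distinct powers of two. So these leaves contribute at most $m_\infty(B_v)/(h^2a\ell^3)$ in all.

Multiplying by $ha$ proves (4.1).

**The weight created.** For a session opened at stage $s$ and $p\in B_v$,
$$\sum_{z\in B_v,\,z\sqsupseteq p}r_s(z)\le2(ha+h^{-2})\mu_s(p),\qquad V_0(p)\ge4a\mu_s(p).$$
So part 2 of Lemma 4.4 applies with $\Gamma=2h\ell^7$. Together with part 1 of Lemma 4.5, it bounds the weight of the session by $4h\ell^2$ times the amount deposited, plus an *opening cost*
$$O\big(h^{-2}\ell^{-4}\mu_s(v)+h^{-2}\ell^3m_s(B_v)\big).$$
If $|u|=j^2$, then opening sessions at stage $t$ for all checkpoints extending $u$ costs
$$O\Big(\sum_{k\ge j}h_k^{-2}\ell_k^{-4}+\sup_{k\ge j}h_k^{-2}\ell_k^3\Big)\mu_t(u)=O\big(h_j^{-1}\ell_j^{-4}\big)\mu_t(u).\tag{4.2}$$

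The openings at stage $0$ thus cost $O(1)$. Every later opening is caused by the move of a leaf $u$ of some band $B_v$. That move includes a deposit of amount $h^{-2}\ell^{-7}\mu_t(u)$, where the parameters are those of $v$. By (4.2), the openings it causes cost $O(h\ell^3)$ times this amount. By (4.1), the total weight of the tree is
$$O(1)+\sum_iO(h_i\ell_i^3)\sum_{|v|=i^2}Q_v=O\Big(1+\sum_i\frac1{h_i\ell_i^2}+\sum_xm_\infty(x)\Big)<\infty.$$

**Decoding.** Given $S$ and $N$, take a checkpoint $v\sqsubseteq S$ with $|v|\ge N$, and a stage at which the demands of all its nonempty prefixes have reached their limits. On the path to the chosen copy of $v$, the copy of each such prefix $x$ has weight at least $r_\infty(x)$.

Apply Lemma 4.3 with $w_n=r_\infty(S\upharpoonright n)$. The band containing length $n$ has $h=\Theta(\sqrt n)$. So $r_\infty\ge a\mathbf M/4$ gives part 2, and $r_\infty\ge h^{-2}2^{-\mathrm K}/4$ gives part 3. $\square$

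We next show that the coefficient $\frac32$ cannot be reduced.

**Theorem 4.6.** *There is $S\in\mathbf C$ with $\dim(S)=1$ such that the following hold whenever $S\le_{\mathrm T}R$ via $M$.*

1. $\displaystyle\limsup_{n\to\infty}\big[\mathrm{use}(M,R,n)-\mathrm{KA}(S\upharpoonright n)-\tfrac32\log n+2\log\log n\big]=\infty$.
2. *If $R\in\mathrm{RAND}$, then* $\displaystyle\limsup_{n\to\infty}\big[\#(M,R,n)-\mathrm{KA}(S\upharpoonright n)-\log n+2\log\log n\big]=\infty$.

**Proof idea:** We enumerate a semimeasure while watching $M$, in the manner of the allocation games of Gács [Gác83] and Day [Day11]. For part 1, we arrange that each unit of mass needs $k$ units of oracle space. At each of $k$ levels, the machine then faces a choice. If it issues a code about $\sqrt k$ times larger than necessary, we stop adding mass there, and the code is wasted. If it does not, we multiply the mass by about $\sqrt k$, and the earlier mass must be coded again. Either way it loses about $\sqrt k$ units per unit of mass, for a total of about $k^{3/2}$.

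Both parts use the same framework. Fix $M$, a cost $f\in\{\mathrm{use},\#\}$, and an integer power of two $\omega$. The *volume* of a set of oracles is its measure divided by $\omega$.

A *trial of depth $D$* at a string $z$ is an algorithm that places finitely many masses on extensions of $z$ of length at most $|z|+D$. It may also *discard* clopen sets of oracles. Let $W(x)$ be the total mass placed so far on extensions of $x$. A trial either finishes or *stalls*, waiting forever. We require the following, with $W$ taking its final value.

$(*)$ If the trial stalls, there is $y\sqsupseteq z$ of length $|z|+D$ with this property: whenever $M$ computes an extension of $y$ from an oracle $R$ that is never discarded, some $x$ with $z\sqsubseteq x\sqsubseteq y$ satisfies $2^{-f(M,R,|x|)}<\omega W(x)$.

Our trials have parameters $k$ and $b$, both powers of two, and we put $A=b^k$. A *digit* is a string of $2\log b$ bits. For $0\le j\le k$, a *node of rank $j$* is $z$ followed by $k+1-j$ digits. The *children* of a node of positive rank are its extensions by one digit.

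In each case we specify a procedure $\mathrm{Drop}(y,q)$, which places mass $q$ on an extension of the node $y$. We also specify a procedure $\mathrm{Play}(x)$, which places a total mass in $[b^{j-1},b^j]$ on extensions of a node $x$ of rank $j$. At rank $0$, $\mathrm{Play}(x)$ is $\mathrm{Drop}(x,1)$. At higher ranks it makes calls on distinct children. Each call adds mass at least $b^{j-2}$, so the $b^2$ children suffice.

The trial runs Play on successive nodes of rank $k$ until $W(z)\ge A$. It thus places mass at most $2A$. The nodes on which Drop is called are pairwise incomparable. All procedures are uniform in their parameters.

**Lemma 4.7.** *Let $f=\mathrm{use}$, let $\gamma\ge2$ be a power of two, and put $k=8\gamma^2$ and $b=64\gamma^3$. There are trials of depth $D=2(k+1)\log b+k$ that satisfy $(*)$ and discard nothing. Among the strings $z$ of any one length, at most $1/(8\gamma^3A\omega)$ have trials that finish.*

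*Proof.* A *cell* of $x$ is a string $\sigma$ such that, with oracles extending $\sigma$, the machine outputs $x\upharpoonright n$ on each input $n\le|x|$ and has use exactly $|\sigma|$ at $|x|$. Distinct cells of $x$ are disjoint, as are cells of incomparable strings. A cell of $x$ lies in a unique cell of each prefix of $x$. We enumerate cells so that these containing cells appear no later than the cell itself.

A cell of $x\sqsupseteq z$ is *valid* if, whenever $z\sqsubseteq x'\sqsubseteq x$, the cell of $x'$ containing it has volume at least the current $W(x')$.

$\mathrm{Drop}(y,q)$ places mass $q$ on $y0^k$. It then continues the enumeration until every extension of $z$ of length $|z|+D$ has a valid cell. This gives $(*)$. Cells are enumerated only during these waits, and $q$ will always be a power of two.

At the end of this wait, and of every later one,
$$\text{the valid enumerated cells of $y$ have total volume at least }kq.\tag{4.3}$$
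Indeed, for $i\le k$ let $E_i$ be the union of the valid enumerated cells of $y0^i$. The volume of each such cell is a power of two that is at least $q$, so the volume of $E_i$ is a multiple of $q$. For $i<k$, we have $E_{i+1}\subseteq E_i$, and $E_i-E_{i+1}$ contains a valid cell of $y0^i1$. This proves (4.3).

For $x$ of rank $j\ge1$, let $d=b^{j-1}$ and $a=kd$. $\mathrm{Play}(x)$ has two phases.

1. Drop mass $d$ on the first child. Then repeat the following. If a cell of $x$ of volume at least $4\gamma a$ has appeared, return. Otherwise, if $W(x)\ge a$, go to phase 2. Otherwise play the next child.
2. Play further children until $W(x)\ge4\gamma a$, and return.

The mass $m$ placed satisfies $d\le m\le5\gamma a\le b^j$. We show by induction that, on return, the enumerated cells of $x$ have volume at least $j\gamma m$. This is trivial for $j=0$. For each child, the induction hypothesis counts only cells known at the end of its play.

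Suppose the procedure returns in phase 1. Then $m\le2a$. The large cell appeared during the last call, so it is disjoint from the cells counted for earlier children. Omitting the first and last calls, we obtain volume at least
$$(j-1)\gamma(m-2d)+4\gamma a\ge(j-1)\gamma m+2\gamma a\ge j\gamma m.$$

Suppose it returns in phase 2. Every cell of $x$ known in phase 1 is now invalid. The drops made during phase 1, including those in recursive calls, have total mass at least $a$. By (4.3), their nodes now have valid cells of total volume at least $ka$. Being valid, these cells are disjoint from those counted for the children of phase 1. By incomparability, they are also disjoint from those counted in phase 2. The volume is therefore at least
$$(j-1)\gamma(m-d)+ka\ge(j-1)\gamma m+(8\gamma^2-\gamma)a\ge j\gamma m.$$

Thus, if the trial at $z$ finishes, the cells of $z$ have volume at least $k\gamma A=8\gamma^3A$. The whole space has volume $1/\omega$, which gives the lemma. $\square$

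**Lemma 4.8.** *Let $f=\#$, let $\tau\le1$ and $k\ge2$ be powers of two, and put $b=8k^3$ and $C=32\tau^2k$. There are trials of depth $D=2(k+1)\log b$ that satisfy $(*)$ and each discard volume at most $2CA$. Among the strings $z$ of any one length, at most $96\tau/(CA\omega)$ have trials that finish.*

*Proof.* A *cube* of $x$ is the set of oracles agreeing with the answers received in some halting computation of $M$ with input $|x|$ and output $x$. Distinct cubes of strings of the same length are disjoint.

$\mathrm{Drop}(y,q)$ places mass $q$ on $y$. It then enumerates, in clopen pieces, the oracles that lie, for every node $x\sqsubseteq y$, in a cube of $x$ of volume at least $W(x)$. It discards them as they appear and *accepts* the cubes witnessing this condition. It returns once it has discarded volume exactly $Cq$, trimming the last piece if necessary. If it never returns, all such oracles are discarded, which gives $(*)$. Different drops discard disjoint sets, because their nodes are incomparable.

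Let $G(x)$ be the set of oracles lying in an accepted cube of every node $x'\sqsubseteq x$. Define $H(x)$ in the same way using only the nodes that are proper prefixes of $x$. Let $\Lambda(x)$ be the sum of the volumes of the accepted cubes of all nodes extending $x$, and put
$$\Phi(x)=\mathrm{vol}\,G(x)+\Lambda(x)/k.$$

For $x$ of rank $j\ge1$, let $d=2k^2b^{j-1}$ and $a=kd$. Call an accepted cube of $x$ *large* if it meets $H(x)$ in volume at least $5\tau a$. $\mathrm{Play}(x)$ drops mass $d$ on the first child. It then plays further children as long as $W(x)<3a$ and there is no large cube. The mass $m$ placed satisfies $d\le m\le4a=b^j$.

Call $\mathrm{Play}(x)$ *undisturbed* if no cube of a proper prefix of $x$ is newly accepted during it. In that case $H(x)$ stays constant. We show by induction that an undisturbed play ends with $\Phi(x)\ge j\tau m$. Again $j=0$ is trivial.

Let $F$ be the total volume of the accepted cubes of $x$. Each has volume at least $d$. So at most $F/d$ plays of children are disturbed, and they place mass at most $F/(2k^2)$. Counting the undisturbed children as of the ends of their plays, and adding $F/k$ for $x$ itself, gives
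$$\Phi(x)\ge(j-1)\tau\Big(m-d-\frac F{2k^2}\Big)+\frac Fk\ge(j-1)\tau m-\tau a+\frac F{2k}.$$
Since $m\le4a$, it suffices either to find a further volume $5\tau a$ in $G(x)$ or to show $F/(2k)\ge5\tau a$.

If there is a large cube, it was accepted during the last call, which was therefore not counted above. Its intersection with $H(x)$ lies in $G(x)$ and is disjoint from the sets already counted. This supplies the further volume.

If there is no large cube, then $m\ge3a$. The drops whose placement leaves $W(x)\ge a$ have total mass at least $2a$. They discard volume at least $2Ca$ inside $H(x)$, covered by accepted cubes of $x$ of volume at least $a$. None of these is large, so there are at least $2C/(5\tau)$ of them. Hence $F/(2k)\ge Ca/(5\tau k)\ge5\tau a$.

Plays of rank $k$ are always undisturbed. So in a finished trial, the values of $\Phi$ at rank $k$ sum to at least $k\tau A$. Over all $z$ of one length, these values sum to at most $(1+(k+1)/k)/\omega\le3/\omega$, by disjointness at each of the $k+1$ ranks. At most $3/(k\tau A\omega)=96\tau/(CA\omega)$ trials therefore finish. $\square$

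*Proof of Theorem 4.6.* Effectively list the pairs $(M_e,f_e)$, $e\ge1$, of a machine and a cost, so that each occurs infinitely often. Put $\theta_e=\frac32$ if $f_e=\mathrm{use}$ and $\theta_e=1$ otherwise. Let $g_e(n)=\theta_e\log n-2\log\log n$.

Set $N_1=0$. Given $N_e$, let $\delta=2^{-e-N_e-2}$. If $f_e=\mathrm{use}$, apply Lemma 4.7 and set $C=8\gamma^3\delta$. Otherwise apply Lemma 4.8 with $\tau=\delta/128$. In both cases at most $\delta/(CA\omega)$ trials finish. Moreover, as $k$ grows with $e$ fixed,
$$\log C\ge\theta_e(\log D-\log\log D)-O(1).$$
Since $\theta_e<2$, we can effectively find parameters such that $D\ge N_e$ and, with $N=eD$,
$$\log C>g_e(n)+e\quad\text{for all }N\le n\le N+D.$$

Set $N_{e+1}=N+D$ and $\omega=2^{-e-N-1}/(CA)$. Round $e$ runs the trials against $M_e$ at all strings of length $N$. All rounds run in parallel. In round $e$, at most $2^{N-N_e-1}$ trials finish, and the set $U_e$ of discarded oracles has measure at most $2^{-e}$.

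Give each unit of mass in round $e$ the value $\omega C$. The total value of the round is then at most $2^{-e}$. So the value placed on extensions of $x$, over all rounds, is a lower semicomputable semimeasure. Hence there is a constant $c_0$ such that, in every trial,
$$\mathrm{KA}(x)\le-\log(\omega CW(x))+c_0.\tag{4.4}$$

Suppose $s=S\upharpoonright N_e$ has been defined. For at least half of the strings $w$ of length $N-N_e$, the trial at $sw$ stalls. By Kraft's inequality, at most a quarter of the strings of this length have a prefix $w'$ with $\mathrm K(w'\mid s)<|w'|-2$. Choose $w$ with a stalled trial and no such prefix. Let $S\upharpoonright N_{e+1}$ be the string $y$ supplied by $(*)$.

If $S\le_{\mathrm T}R$ via $M_e$ and $R\notin U_e$, then $(*)$ and (4.4) give $n\in[N,N+D]$ with
$$f_e(M_e,R,n)>\mathrm{KA}(S\upharpoonright n)+g_e(n)+e-c_0.$$
When $f_e=\mathrm{use}$, the set $U_e$ is empty, which proves part 1. A random $R$ lies in only finitely many $U_e$, which proves part 2.

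It remains to check the dimension. For $N\le n\le N_{e+1}$, the choice of $w$ gives
$$\mathrm K(S\upharpoonright n)\ge N-N_e-O(\log n)\ge(1-2/e)n-O(\log n).$$
For $N_e\le n\le N$, symmetry of information gives
$$\mathrm K(S\upharpoonright n)\ge\mathrm K(s)+n-N_e-O(\log n).$$
Bounding $\mathrm K(s)$ by the first inequality for round $e-1$, we conclude that $\mathrm K(S\upharpoonright n)/n\to1$. $\square$

Together, the two theorems identify the optimal redundancy.

**Theorem 4.9.** *We have*
$$\max_{S\in\mathbf C}\ \inf_{M,R}\ \limsup_{n\to\infty}\frac{\mathrm{use}(M,R,n)-\mathrm{KA}(S\upharpoonright n)}{\log n}=\frac32,$$
*where the infimum is over all $M$ and $R$ with $S\le_{\mathrm T}R$ via $M$. The value is the same if $R$ is required to be random.*

*Proof.* Combine part 2 of Theorem 4.2 with part 1 of Theorem 4.6. $\square$

## 5 Conclusion

Describing all prefixes of a sequence by a single oracle costs $\frac32\log n\pm O(\log\log n)$ bits beyond their a priori complexity in the worst case. To this precision, requiring the oracle to be random costs nothing more. By Lemma 4.1, the random oracle of Theorem 4.2 is also within $\frac32\log n+7\log\log n+O(1)$ bits of every competing reduction, at every length.

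Two gaps remain. The coefficient of $\log\log n$ in the optimal redundancy lies between $-2$ and $7$, and we have not determined it. When only the queried bits of a random oracle are counted, the coefficient of $\log n$ lies between $1$ and $\frac32$. We do not know whether a machine that skips oracle bits can achieve a coefficient below $\frac32$.
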